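\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\ee}{\mathrm{e}}

\begin{document}

\title{A variational principle behind the Dulong--Petit law of strongly coupled plasmas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Variational separations of the Coulomb potential bound the free energy of the one-component plasma from below, but at strong coupling they either discard its thermal part or treat it in the random phase approximation. We prove a lower bound that is exact in both the static term and the leading thermal term. In three dimensions the excess free energy per particle at coupling $\gamma$ is
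$\gamma e_\infty+\frac32\ln\gamma+O(\sqrt{\ln\gamma\,\ln\ln\gamma})$,
where $e_\infty$ is the true ground state energy. The thermal energy and the excess specific heat are both at least $\frac32-o(1)$, and $\frac32$ is optimal. Crystallization is not assumed. The proof combines a variational principle over displacement fields with a potential separation whose long-ranged part is harmonic.
\end{abstract}

\section{Introduction}

The one-component plasma (OCP) consists of identical point charges in a rigid neutralizing background. It has a single parameter, the coupling constant $\gamma$, which is the Coulomb energy at the Wigner--Seitz radius in units of $k_BT$. Many theories of the strong coupling regime follow the van der Waals picture and divide the potential $v=1/r$ into short- and long-ranged parts, $v=v_S+v_L$.

Frusawa \cite{frusawa} proposed to choose this division by maximizing the Gibbs--Bogoliubov lower bound on the free energy (see also \cite{frusawa2}). With the long-ranged system treated in the random phase approximation (RPA), the optimal $\gamma v_L$ is minus the direct correlation function. At strong coupling the method returns the Lieb--Narnhofer bound $-0.9\gamma$ on the energy per particle \cite{LN}, or a value close to it. The error of the RPA is not controlled, so the thermal part of this functional is not a proved bound.

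Rigorous results mostly concern the ground state energy $e_\infty$ per particle. It lies between $-0.9$ and the body-centred cubic (bcc) value $-0.8959\ldots$. P\'alsson's recent bound \cite{palsson}, with the equality of the jellium and uniform electron gas energies \cite{CP,LLS}, shows that $e_\infty>-0.9$. The bcc lattice is optimal among Bravais lattices \cite{MN}, but crystallization remains unproved. At positive temperature the thermodynamic limit $f$ of the reduced free energy exists \cite{LN,AS}, with $f\ge\gamma e_\infty$ and $f/\gamma\to e_\infty$; see the review \cite{lewin}. The bounds of Mermin \cite{mermin} and Totsuji \cite{totsuji} contain thermal information, but do not measure it from $e_\infty$. To our knowledge it has not even been shown that $f-\gamma e_\infty$ is unbounded. Harmonic lattice theory predicts that it grows like $\frac32\ln\gamma$, but assumes a crystal with nondegenerate phonons.

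Two questions therefore remain. (i) What is the best lower bound on the free energy at strong coupling, thermal part included? (ii) Which Gaussian approximation can be justified in this regime? We answer the first through order $\ln\gamma$. For the second, we show that the harmonic approximation about a typical configuration, ordered or not, gives asymptotically optimal bounds.

We first state the result and the variational principle. We then use a potential separation to show that a Coulomb configuration has few soft modes, evaluate the variational bound, and integrate it. Finally we compare the outcome with the RPA theory.

\section{Outline of the variational approach}

We measure lengths in Wigner--Seitz radii, so the density is $\rho=3/4\pi$. The $N$ particles and the background occupy a ball $\Omega$ of radius $L=N^{1/3}$. The total electrostatic energy of $X=(x_1,\dots,x_N)$, in units of $k_BT$, is $\gamma H$ with
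\begin{equation}
H(X)=\sum_{i<j}v(x_i-x_j)+\frac12\sum_i|x_i|^2-\frac9{10}N^{5/3}.
\label{H}
\end{equation}
Brackets denote the average with weight $\ee^{-\gamma H}$ on $\Omega^N$. The excess free energy, internal correlation energy and excess specific heat per particle are
\[
f_N=-\frac1N\ln\int_{\Omega^N}\ee^{-\gamma H}\frac{dX}{|\Omega|^N},\qquad
u_N=\frac{\gamma\av H}N,\qquad
c_N=\frac{\gamma^2\operatorname{Var}H}N .
\]
The ground state energy is $e_N=N^{-1}\min_{\Omega^N}H$. The letter $C$ denotes absolute constants, which may change from line to line.

\begin{theorem}
Put $\ell=\min(\ln\gamma,L)$ and $\epsilon=(\ln\ell/\ell)^{1/2}$. There are absolute constants $C$ and $\ell_0$ such that, whenever $\ell\ge\ell_0$,
\begin{gather}
c_N\ge\tfrac32-C\epsilon,\label{cbound}\\
u_N\ge\gamma e_N+\tfrac32-C\epsilon,\label{ubound}\\
\gamma e_N+\left(\tfrac32-C\epsilon\right)\ln\gamma\ \le\ f_N\ \le\ \gamma e_N+\tfrac32\ln\gamma+4.\label{fbound}
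\end{gather}
\end{theorem}

The three lower bounds are the new content. The upper bound is an elementary cell estimate, which shows that they are optimal. Since $f_N$ converges as $N\to\infty$ \cite{LN}, so does $e_N$ by (\ref{fbound}), and the limits satisfy
\begin{equation}
f(\gamma)=\gamma e_\infty+\tfrac32\ln\gamma+O\big(\sqrt{\ln\gamma\,\ln\ln\gamma}\,\big)\qquad(\gamma\to\infty).
\label{limit}
\end{equation}

Our variational principle bounds the specific heat. Let $Y$ be an auxiliary random variable coupled to $X$, and let the brackets include the average over $Y$. Use $Y$ to select a set of \emph{mobile} particles; the others are \emph{frozen}. Given $Y$ and the frozen positions, write the density of the mobile positions as $\mathrm{const}\times\ee^{-\gamma K}$. Gradients and Hessians, such as $\nabla K$ and $K''$, refer to the mobile coordinates.

For a displacement field $\xi(X,Y)$ of the mobile particles, put $T=\gamma\,\xi\cdot\nabla K-\operatorname{div}\xi$. In the absence of boundary terms, integration by parts gives
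\begin{equation}
\av{TG}=\av{\xi\cdot\nabla G}
\label{ibp}
\end{equation}
for an observable $G$. In particular $\av T=0$, $\av{TH}=\av{\xi\cdot\nabla H}$ and
\begin{align*}
\av{T^2}&=\av{\gamma\,\xi\cdot K''\xi+\gamma\,[(\xi\cdot\nabla)\xi]\cdot\nabla K-\xi\cdot\nabla\operatorname{div}\xi}\\
&=\av{\gamma\,\xi\cdot K''\xi+\Tr[(\nabla\xi)^2]}.
\end{align*}
The last step integrates the middle term by parts. The Schwarz inequality $\av{TH}^2\le\av{T^2}\operatorname{Var}H$ now reads
\begin{equation}
Nc_N\ \ge\ \mathcal L\{\xi\}\equiv
\frac{\gamma^2\av{\xi\cdot\nabla H}^2}{\av{\gamma\,\xi\cdot K''\xi+\Tr[(\nabla\xi)^2]}} .
\label{var}
\end{equation}

Inequalities of this Cram\'er--Rao or Bogoliubov type are classical \cite{mermin,josephson}; the difficulty is to find a good trial field. If $K=H$ is a nondegenerate quadratic form, the choice $\xi=(H'')^{-1}\nabla H$ gives exactly $\frac12$ per coordinate. We shall imitate it, taking $Y$ to be a slightly blurred copy of $X$ and inverting $H''(Y)$. This requires that almost all eigenvalues of $H''(Y)$ stay away from zero, uniformly in $N$, although we know very little about $Y$.

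\section{Potential separation and the number of soft modes}

Write $x=(x_\perp,z)$, $b=|x_\perp|$ and $r=|x|$. For $z\neq0$ we have $v(x)=\int_0^\infty J_0(pb)\,\ee^{-p|z|}dp$. Given a large cutoff $\tau$ and a sign $\sigma=\pm1$, we take as long-ranged part
\begin{equation}
\Psi_\sigma(x)=\int_0^\tau J_0(pb)\,\ee^{-\sigma pz}dp
=\int_0^\tau dp\int_0^{2\pi}\frac{d\vartheta}{2\pi}\,\ee^{p\,\zeta\cdot x},
\label{Psi}
\end{equation}
where $\zeta=(i\cos\vartheta,\,i\sin\vartheta,\,-\sigma)$. Since $\zeta\cdot\zeta=0$, the real function $\Psi_\sigma$ and all its Taylor polynomials are harmonic on $\mathbb R^3$. At the origin,
\begin{equation}
\nabla\nabla\Psi_\sigma(0)=\frac{\tau^3}6\operatorname{diag}(-1,-1,2).
\label{origin}
\end{equation}
The remainder $v-\Psi_\sigma$ is, up to normalization, Faddeev's Green function \cite{faddeev,SU}. After multiplication by an exponential weight, its Hessian at distances of order one or more is much smaller than (\ref{origin}).

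\begin{lemma}\label{kernel}
For $\tau r\ge2$,
\[
\ee^{\sigma\tau z}\,\|\nabla\nabla(v-\Psi_\sigma)(x)\|\le\frac{C\tau^2}{r\,(1+\tau b)^{1/2}} .
\]
\end{lemma}

\begin{proof}
By scaling and reflection we may take $\tau=\sigma=1$ and $r\ge2$. For $z\ge1$, the function $v-\Psi_1$ is the integral in (\ref{Psi}) taken over $p\in\mathcal P=[1,\infty)$. For $z<1$, the term $\ee^z\nabla\nabla v=O(r^{-3})$ obeys the bound, and there remains the integral over $\mathcal P=[0,1]$. In both cases the entries to be estimated are linear combinations, with bounded coefficients, of
\[
I_m=\int_{\mathcal P}g(p)J_m(pb)\,dp,\qquad g(p)=p^2\ee^{(1-p)z},\qquad m=0,1,2 .
\]
We use the standard bounds $|J_m(s)|\le C(1+s)^{-1/2}$ and $|\int_s^\infty J_m|\le Cs^{-1/2}$.

If $|z|\ge b$, then $|z|\ge r/\sqrt2>1$ and $g=p^2\ee^{-|p-1||z|}$ on $\mathcal P$. The first bound gives
\[
|I_m|\le\frac C{(1+b)^{1/2}}\int_{\mathcal P}(1+p^{-1/2})\,g\,dp\le\frac C{|z|\,(1+b)^{1/2}} .
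\]
If $b\ge|z|$, then $b\ge r/\sqrt2>1$. Integration by parts and the second bound give
\[
|I_m|\le Cb^{-3/2}\Big(1+\int_{\mathcal P}\big(2p^{1/2}+|z|p^{3/2}\big)\ee^{(1-p)z}dp\Big)\le Cb^{-3/2},
\]
because the last integral is bounded in each of the ranges $z\ge1$, $0\le z<1$ and $z<0$.
\end{proof}

The next statement is deterministic. It is a log-H\"older bound on the density of vibrational states of an arbitrary separated configuration. Bounds of this form for Schr\"odinger operators are due to Craig and Simon \cite{CS} and to Bourgain and Klein \cite{BK}, who also count harmonic polynomials. Excluding flat bands by a large exponential weight goes back to Thomas \cite{thomas}.

\begin{proposition}
Let $y_1,\dots,y_n\in\Omega$, $n\le N$, have mutual distances at least $1/5$. Let $M$ be a real symmetric matrix of $3\times3$ blocks with
\[
M_{ij}=-\nabla\nabla v(y_i-y_j)\quad(i\ne j),\qquad\|M_{ii}\|\le\tau^2 .
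\]
Suppose that $\tau$ exceeds an absolute constant and that $2\le R\le\min(L,\tau^6)$. Then the number of eigenvalues of $M$ of modulus at most $\ee^{-\tau R}$ does not exceed
\begin{equation}
CN\left(\frac{\ln\tau}{\tau^3}+\frac{\tau^2}R\right).
\label{soft}
\end{equation}
\end{proposition}

\begin{proof}
Cut space into slabs $kR\le z<(k+1)R$, and let $z_i$ be the height of $y_i$. Put $\sigma_{ij}=(-1)^k$ if $y_i$ and $y_j$ both lie in slab $k$, and $\sigma_{ij}=\operatorname{sign}(z_i-z_j)$ otherwise. The long-ranged part of $M$ is the matrix
\[
P_{ij}=-\nabla\nabla\Psi_{\sigma_{ij}}(y_i-y_j),
\]
with the diagonal blocks included. It need not be symmetric.

\emph{The long-ranged part is close to a matrix of low rank.}
Let $P'$ be obtained from $P$ by replacing $\Psi_\pm$ with their Taylor polynomials of degree $m=\lceil12\tau L\rceil+1$. For $r\le2L$ we have $|p\,\zeta\cdot x|\le2\tau L$ in (\ref{Psi}), and $(2\tau L)^k/k!\le2^{-k}$ for $k\ge12\tau L$. Hence
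\begin{equation}
\|P-P'\|\le CN\tau^32^{-12\tau L}\le\ee^{-\tau L}\le\ee^{-\tau R}.
\label{PP}
\end{equation}
For fixed $j$, the sign $\sigma_{ij}$ is constant as $y_i$ ranges over one slab. Each column of $P'$, restricted to that slab, therefore has the form $(\nabla q(y_i))_i$ with $q$ a harmonic polynomial of degree at most $m$. These polynomials form a space of dimension $(m+1)^2$, so
\begin{equation}
\operatorname{rank}P'\le(2L/R+2)(m+1)^2\le CN\tau^2/R .
\label{rankP}
\end{equation}

\emph{The remainder is dominated by its diagonal.}
Let $\varphi(z)=\tau\operatorname{dist}(z,2R\mathbb Z)$. This function takes values in $[0,\tau R]$ and has slope $(-1)^k\tau$ in slab $k$. With $z=z_i-z_j$,
\[
\varphi(z_i)-\varphi(z_j)\le\sigma_{ij}\tau z-\tau(|z|-R)_+ .
\]
Indeed, equality holds within a slab, and for different slabs the right side is $\tau\min(|z|,R)$.

Let $W$ multiply the $i$th block by $\ee^{\varphi(z_i)}$, and consider $W(M-P)W^{-1}$. By (\ref{origin}), the singular values of its diagonal blocks are at least $\tau^3/6-\tau^2$. By Lemma \ref{kernel}, its off-diagonal blocks have norm at most
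\[
\frac{C\tau^2\,\ee^{-(|z|-R)_+}}{r\,(1+\tau b)^{1/2}},
\]
where $r,b,z$ refer to $y_i-y_j$. Let $S_1$ collect the off-diagonal blocks with $b\le1$, and $S_2$ those with $b>1$. A unit cube contains at most $C$ of the points. Bounding the row and column sums of $S_1$ therefore gives
\[
\|S_1\|\le C\tau^2\int\frac{\ee^{-(|z|-R)_+}}{1+|z|}\,dz\le C\tau^2\ln\tau .
\]
For $S_2$ we use the Hilbert--Schmidt norm:
\[
\|S_2\|_\HS^2\le CN\tau^3\int dz\,\ee^{-(|z|-R)_+}\int_1^\infty\frac{db}{b^2+z^2}\le CN\tau^3\ln\tau .
\]
Thus at most $CN\tau^{-3}\ln\tau$ singular values of $S_2$ exceed $\tau^3/24$. Let $S'$ be the corresponding part of its singular value decomposition. Then
\begin{equation}
W(M-P)W^{-1}=A+S',\qquad\operatorname{rank}S'\le CN\tau^{-3}\ln\tau,
\label{rankS}
\end{equation}
where every singular value of $A$ is at least $\tau^3/8-C\tau^2\ln\tau\ge3$.

\emph{Conclusion.}
We have obtained
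\[
M=W^{-1}AW+(P-P')+\big(P'+W^{-1}S'W\big).
\]
Since $1\le W\le\ee^{\tau R}$, the singular values of the first term are at least $3\ee^{-\tau R}$. By (\ref{PP}), $|M\xi|\ge2\ee^{-\tau R}|\xi|$ for every $\xi$ in the kernel of the last bracket. This kernel therefore meets the span of the eigenvectors being counted only in zero. Its codimension is at most (\ref{soft}), by (\ref{rankP}) and (\ref{rankS}).
\end{proof}

\section{Strong coupling evaluation of the lower bound}

We now prove (\ref{cbound}). With $\ell$ as in the theorem, choose
\begin{equation}
\tau=(\ell\ln\ell)^{1/6},\qquad R=\frac\ell{8\tau},\qquad\lambda=\ee^{-\tau R}=\ee^{-\ell/8},\qquad\eta=\gamma^{-1/3}.
\label{param}
\end{equation}
For large $\ell_0$ these values of $\tau$ and $R$ are admissible in the proposition, and (\ref{soft}) is at most $CN\epsilon$. Moreover $\eta\le1/40$, and
\[
\tau^{-3}\le\epsilon,\qquad L^{-1/2}\le\epsilon,\qquad\delta\equiv\eta\tau^3/\lambda\le\ell\,\ee^{-5\ell/24}\le\epsilon .
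\]

Define $Y$ by $y_i=x_i+\eta w_i$. The $w_i$ are independent of each other and of $X$, with density proportional to $(1-|w|^2)^8$ on the unit ball. Particle $i$ is mobile if
\begin{equation}
|y_i|\le L-1,\quad\min_{j\ne i}|y_i-y_j|\ge\tfrac15,\quad
\sum_{j\ne i}|y_i-y_j|^{-4}\le\tau^3,\quad\|\nabla_i\nabla_iH(Y)\|\le\tau^2 .
\label{mobile}
\end{equation}
Here $j$ runs over all other particles, and $H$ is extended to $\mathbb R^{3N}$ by formula (\ref{H}).

We shall twice use the following observation. As a function of $x_i$, for any $j\neq i$,
\begin{equation}
H=\psi(|x_i-x_j|)+U(x_i),\qquad\psi(r)=\frac1r+\frac{r^2}2,
\label{super}
\end{equation}
where $U$ is superharmonic, being a sum of Coulomb potentials and an affine function. This underlies Lieb's separation argument for ground states (see \cite{RNS}) and Thoma's estimates at positive temperature \cite{thoma}.

\begin{lemma}\label{frozen}
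The mean number of frozen particles is at most $CN\epsilon$.
\end{lemma}

\begin{proof}
Let $\chi$ be the uniform unit charge on the unit ball. The Coulomb energy of $\sum_i\chi(\cdot-x_i)-\rho1_\Omega$ is nonnegative. The self-energy of $\chi$ is $3/5$, while $v-\chi*v\ge0$ and $\rho\int(v-\chi*v)=3/10$. This gives the Lieb--Narnhofer inequality with its short-ranged remainder,
\begin{equation}
H\ge-\frac9{10}N+\sum_{i<j}(v-\chi*\chi*v)(x_i-x_j).
\label{LN}
\end{equation}
The summand is nonnegative, and bounded away from zero for distances at most $1$. Also $\av H$ decreases with $\gamma$ and equals $-3N/(5L)<0$ at $\gamma=0$. The number $\mathcal N$ of pairs with $|x_i-x_j|\le1$ therefore satisfies $\av{\mathcal N}\le CN$.

Cover the shell $L-2\le|x|\le L$ by $CL^2$ disjoint cubes of diameter $1$. The squares of their occupation numbers sum to at most $N+2\mathcal N$. By the Schwarz inequality, the shell holds on average at most $CNL^{-1/2}$ particles.

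Next fix all positions except $x_i$, with $|x_j|\le L-1$. In (\ref{super}) the function $\ee^{-\gamma U}$ is subharmonic, so its spherical means about $x_j$ increase with the radius. We have $\psi\ge4$ for $r\le\frac14$ and $\psi\le3$ for $\frac12\le r\le1$. The conditional probability of $|x_i-x_j|\le\frac14$ is thus at most $\ee^{-\gamma}$ times that of $\frac12\le|x_i-x_j|\le1$. Summing over $i$ and $j$, we find that on average at most $CN\ee^{-\gamma}$ particles with $|x_i|\le L-2$ have a neighbour within distance $\frac14$.

Let $\mathcal I$ be the set of indices satisfying the first two conditions in (\ref{mobile}). Since $\eta\le1/40$, we have shown that $\av{N-|\mathcal I|}\le CN\epsilon$.

For every $j$, separation gives $\sum_{i\in\mathcal I\setminus\{j\}}|y_i-y_j|^{-4}\le C$. Hence at most $CN\tau^{-3}$ members of $\mathcal I$ violate the third condition.

For the fourth, spread each of the $N$ charges uniformly over the ball of radius $1/10$ about $y_j$, and call the total density $\mu$. If $i\in\mathcal I$, its ball overlaps no other. By Newton's theorem and the mean value property, the average of $\nabla\nabla(v*\mu)$ over this ball differs from $\nabla_i\nabla_iH(Y)$ by a fixed multiple of the identity. Plancherel's theorem gives $\|\nabla\nabla(v*\mu)\|_2=4\pi\|\mu\|_2$, so
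\[
\sum_{i\in\mathcal I}\|\nabla_i\nabla_iH(Y)\|^2\le CN+C\|\mu\|_2^2\le C(N+\mathcal N).
\]
On average, at most $CN\tau^{-4}$ members of $\mathcal I$ violate the fourth condition.
\end{proof}

Let $M=H''(Y)$ be the Hessian in the mobile coordinates. Let $\Pi$ project on its eigenvalues of modulus greater than $\lambda$. Let $B$ be the inverse of $M$ on the range of $\Pi$, and zero on the orthogonal complement. These matrices depend on $Y$ only, and
\[
BM=\Pi,\qquad BMB=B,\qquad\|B\|\le\lambda^{-1}.
\]
The proposition and Lemma \ref{frozen} show that
\begin{equation}
3-C\epsilon\le\nu\le3,\qquad\nu\equiv N^{-1}\av{\Tr\Pi}.
\label{nu}
\end{equation}

Given $Y$, a mobile particle ranges over the ball $|x_i-y_i|<\eta$, which stays away from the wall and from all other particles. The conditional energy and our trial field are
\[
K=H+\frac1\gamma\sum_iV\Big(\frac{y_i-x_i}\eta\Big),\qquad V(w)=-8\ln(1-|w|^2),\qquad\xi=B\nabla K .
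\]
Every integrand in the derivation of (\ref{var}), and below, grows at most like $(1-|w_i|^2)^{-4}$ at the edge of the $i$th ball. The density vanishes there to eighth order, so the integrals converge and there are no boundary terms.

Write
\[
H''(X)=M+D,\qquad K''=M+D+Q .
\]
The third derivatives of $v$ are $O(r^{-4})$. Bounding row sums with the second and third conditions in (\ref{mobile}) gives $\|D\|\le C\eta\tau^3$. The matrix $Q$ is block diagonal, with blocks $Q_i=(\gamma\eta^2)^{-1}V''(w_i)=\eta V''(w_i)$. Extending the sum from mobile to all particles, we get $\av{\sum_i\|Q_i\|^2}\le CN\eta^2$. Consequently
\begin{equation}
\nabla\xi=BK''=\Pi+E,\qquad E=B(D+Q),\qquad\av{\|E\|_\HS^2}\le CN\delta^2 .
\label{E}
\end{equation}
Integration by parts at fixed $Y$, together with (\ref{E}), evaluates the main terms of (\ref{var}):
\begin{equation}
\begin{aligned}
\gamma\av{\xi\cdot\nabla H}&=\av{\Tr(\Pi+BD)}=N[\nu+O(\delta)],\\
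\gamma\av{\xi\cdot M\xi}&=\gamma\av{\nabla K\cdot B\nabla K}=\av{\Tr(\Pi+E)}=N[\nu+O(\delta)],\\
\av{\Tr[(\nabla\xi)^2]}&=\av{\Tr[(\Pi+E)^2]}=N[\nu+O(\delta)].
\end{aligned}
\label{main}
\end{equation}

It remains to bound $\gamma\av{\xi\cdot(D+Q)\xi}$. Put $\Lambda=BK''B=(\Pi+E)B$, and extend $\xi$ and $\Lambda$ by zero to the frozen coordinates. For each scalar component, one more integration by parts gives $\gamma\av{\xi_\alpha^4}=3\av{\xi_\alpha^2\Lambda_{\alpha\alpha}}$. By the Schwarz inequality,
\[
\gamma^2\sum_\alpha\av{\xi_\alpha^4}\le9\av{\|\Lambda\|_\HS^2}\le CN\lambda^{-2}.
\]
A second application yields
\begin{equation}
\gamma\,|\av{\xi\cdot(D+Q)\xi}|\le\gamma\Big\langle\sum_i(\|D\|+\|Q_i\|)\,|\xi_i|^2\Big\rangle\le CN\eta\tau^3\lambda^{-1}=CN\delta .
\label{rest}
\end{equation}
Inserting (\ref{nu}), (\ref{main}) and (\ref{rest}) into (\ref{var}), we obtain
\[
c_N\ge\frac{(\nu-C\delta)^2}{2\nu+C\delta}\ge\frac32-C\epsilon .
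\]
This proves (\ref{cbound}).

\section{Bounds on the internal correlation energy and the free energy}

Let $\theta(\gamma)=u_N-\gamma e_N\ge0$ be the thermal energy. At fixed $N$ we have $d\av H/d\gamma=-\operatorname{Var}H$, and $\av H\to Ne_N$ as $\gamma\to\infty$. Also $f_N(0)=0$ and $u_N=\gamma\,df_N/d\gamma$. Therefore
\begin{equation}
\theta(\gamma)=\gamma\int_\gamma^\infty c_N(t)\,\frac{dt}{t^2},\qquad
f_N-\gamma e_N=\int_0^\gamma\theta(t)\,\frac{dt}t .
\label{integrate}
\end{equation}
Since $\epsilon$ does not increase with $\gamma$, the first identity turns (\ref{cbound}) into (\ref{ubound}). The second then gives
\[
f_N-\gamma e_N\ge\int_{\ell_0}^{\ln\gamma}\left(\frac32-C\sqrt{\frac{\ln s}s}-C\sqrt{\frac{\ln L}L}\right)ds\ge\left(\frac32-C\epsilon\right)\ln\gamma ,
\]
which is the lower bound in (\ref{fbound}).

For the upper bound, let $X^*$ minimize (\ref{H}) over all of $\mathbb R^{3N}$. Its points are at least $1$ apart. Otherwise, in (\ref{super}), moving $x_i^*$ to a minimum of $U$ on the unit sphere about $x_j^*$ would lower $\psi$ without raising $U$.

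The points also lie in the closed ball $\Omega$. To see this, note that $\sum_{j\ne i}v(x-x_j^*)-N/|x|$ is superharmonic for $|x|>L$ and tends to zero from below at infinity. Its minimum over $|x|\ge L$ is therefore attained at $|x|=L$. Up to a constant, $H$ as a function of $x_i=x$ is this function plus $|x|^2/2+N/|x|$, which increases strictly with $|x|$ for $|x|\ge L$. Hence $|x_i^*|\le L$ and $H(X^*)=Ne_N$.

Put $h=\gamma^{-1/2}\le\frac14$, $s=1-h/L$ and $H_2=\frac12\sum_i|x_i^*|^2\le NL^2/2$. Stationarity under dilations shows that the pair energy of $X^*$ is $2H_2$. Thus
\[
H(sX^*)-H(X^*)=H_2\,\frac{(1-s)^2(2+s)}s\le2Nh^2 .
\]
The balls of radius $h$ about the points $sx_i^*$ are disjoint and contained in $\Omega$. Place one particle uniformly in each. By Newton's theorem the mean energy is $H(sX^*)+\frac3{10}Nh^2$. Summing over the $N!$ assignments and using Jensen's inequality, we find
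\[
\ee^{-Nf_N}\ge N!\,(h^3/N)^N\exp(-\gamma Ne_N-2.3\,N).
\]
Since $N!\ge(N/\ee)^N$, this gives the upper bound in (\ref{fbound}) and completes the proof of the theorem.

The constant $\frac32$ is also optimal in (\ref{cbound}) and (\ref{ubound}). Put $\gamma_0=\ee^{\ell_0}$. We have $c_N=\theta-\gamma\theta'$, and $\theta(\gamma_0)\le0.9\gamma_0$ by (\ref{LN}) and $\av H\le0$. By (\ref{fbound}) and (\ref{integrate}), the integrals of $\theta$ and of $c_N$ against $dt/t$ over $[\gamma_0,\gamma]$ are then at most $\frac32\ln\gamma+C$. Combining this with the pointwise lower bounds, we obtain
\begin{equation}
\frac1{\ln\gamma}\int_{\gamma_0}^\gamma\Big(\big|\theta(t)-\tfrac32\big|+\big|c_N(t)-\tfrac32\big|\Big)\frac{dt}t\le C\epsilon .
\label{DP}
\end{equation}
This is the Dulong--Petit law in the logarithmic mean.

\section{Comparison with the RPA theory}

In the thermodynamic limit the functional of \cite{frusawa} is, per particle,
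\begin{equation}
\gamma\,e\{v_L\}+\frac{\gamma\rho}2\int g\,v_S+\frac1{2\rho}\int\frac{d^3k}{(2\pi)^3}\ln\big[1+\gamma\rho\,\tilde v_L(k)\big].
\label{RPA}
\end{equation}
Here $g$ is the radial distribution function and $e\{v_L\}=-\frac12v_L(0)-\frac\rho2\int v_S$. The strong coupling energy bound of \cite{frusawa} retains only the first term.

For any separation with $v_S\ge0$ and $\tilde v_L\ge0$, the Onsager--Lieb--Narnhofer argument gives $e\{v_L\}\le e_\infty$. Equation (\ref{limit}) therefore improves all these static bounds at once. It replaces $e\{v_L\}$ by the exact coefficient and adds the exact leading thermal term. Any numerical lower bound on $e_\infty$ can be inserted into it.

A thermal term can also be obtained from Mermin's inequality for the structure factor, $S(k)\ge k^2/(k^2+3\gamma)$ \cite{mermin}, in the manner of Totsuji \cite{totsuji}. With the separation in (\ref{LN}) it gives $u\ge-0.9\gamma+\frac12-o(1)$. Our bound (\ref{ubound}) has $\frac32$ in place of $\frac12$ and starts from the true ground state energy.

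The RPA is justified in \cite{frusawa} by writing the action as $\gamma S\{\phi\}$. However, $S$ itself contains $\ee^{i\gamma\phi}$, and after rescaling $\phi$ by $\gamma$ the cubic and higher vertices carry no small factor. For the separations $v_L=\operatorname{erf}(\alpha r)/r$ considered there, the last term of (\ref{RPA}) is of order $(\ln\gamma)^{5/2}$, since wave numbers up to about $2\alpha\sqrt{\ln\gamma}$ contribute. By (\ref{limit}), this term cannot be the thermal part of the free energy. The RPA treats a growing number of density modes as independent, whereas there are only $3N$ displacement modes. Our proposition shows that almost all of the latter contribute.

\section{Concluding remarks}

We have determined the optimal lower bound on the free energy of the strongly coupled OCP through order $\ln\gamma$, with optimal lower bounds on the thermal energy and the specific heat. Potential separation remains the main tool, but it is applied to the Hessian. There the long-ranged part has nearly low rank, and the remainder is dominated by its one-particle blocks.

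The results concern the equilibrium state at asymptotically large $\gamma$. The constants have not been optimized, and we claim no numerical accuracy for the fluid near freezing. We do not determine $e_\infty$, and we do not address the pair correlations of the mimic system of \cite{frusawa}. Upper bounds on $\theta$ and $c_N$ are obtained only in the averaged form (\ref{DP}). Whether the remainder in (\ref{limit}) tends to a constant, as it would for a harmonic bcc crystal, remains open.

\end{document}
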